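\documentclass[10pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cala}{{\mathcal{A}}}
\newcommand{\calR}{{\mathcal{R}}}

\begin{document}

\begin{center}
{\LARGE A short proof of the optimal transport limit\\[1mm] of density functional theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract.} We give an elementary proof of the theorem of Cotar, Friesecke and Kl\"uppelberg that the two-electron Hohenberg-Kohn functional converges, in the semiclassical limit, to the optimal transport cost for the Coulomb interaction. The trial wave function is the independent-particle state times a bounded Lipschitz factor, so its kinetic energy is automatically finite. The only inequality needed, besides Cauchy-Schwarz, is Hardy's. The construction extends to pure fermionic states of any number of electrons. We also obtain the existence and uniqueness of the two-marginal optimal map from a single bound on the potentials of a truncated cost.

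\tableofcontents

\section{Introduction}

Density functional theory (DFT) describes a system of electrons through its single-particle density $\rho$. The effect of electron correlation is contained in the Hohenberg-Kohn functional $F_{HK}[\rho]$, which is not known explicitly. Its strongly correlated limit was identified on physical grounds in \cite{Se99, SGS07} and recognized as a transport problem in \cite{BDG12, CFK13}. For two electrons, with $\mu=\rho/2$, this problem reads
\begin{equation}\label{problem}
  \mbox{Minimize } \int_{\R^6}\frac{d\gamma(x,y)}{|x-y|}
  \mbox{ over probability measures $\gamma$ with both marginals $\mu$.}
\end{equation}
Cotar, Friesecke and Kl\"uppelberg proved that $F_{HK}[\rho]$ tends to the minimum in \eqref{problem} as $\hbar\to0$, and that the minimizer is unique and induced by a map \cite[Theorems 5.2 and 3.6]{CFK13}. The limit is delicate because the minimizer is a singular measure. It has to be replaced by a state of finite kinetic energy whose density is still {\it exactly} $\rho$.

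This paper has three aims:
\\[1mm]
(i) to give a short, self-contained proof of the semiclassical limit for two electrons and every admissible density. This is our main purpose.
\\[1mm]
(ii) to show that the same construction handles any number of electrons.
\\[1mm]
(iii) to shorten the proof of existence and uniqueness of the optimal map, for all costs and marginals covered by \cite[Theorem 3.6]{CFK13}.
\\[1mm]
The earlier proofs of (i) mollify the plan and then repair its marginals. In \cite{CFK13} the repair consists of mixing with the mean field plan and composing with two auxiliary plans, after which several estimates are needed for the cost and the gradient. The shortest proof known to us is that of Bindini and De Pascale \cite{BD17}, in the form given by Lewin \cite{Lw18}, who extended it to mixed states of $N$ fermions. It uses a second convolution which restores the marginals, a computation of the resulting kinetic energy, and the theorem of \cite{BCD18} that optimal plans keep a positive distance from the diagonal. Pure states of $N$ fermions were treated in \cite{CFK18}, by first solving the bosonic problem, then inserting nodes, and then repairing the density once more.

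We do not mollify. We average the plan over the boxes of a grid and {\it discard} whatever is inconvenient: the boxes near the diagonal, the mass near the faces of the grid, the mass near infinity, and a small fraction of everything else. What remains is a smooth, compactly supported multiple of $\mu\otimes\mu$, with marginals strictly below $\mu$. The discarded mass is put back as a product measure. This requires no gradient estimate and no information about optimal plans. Unlike \cite{Lw18}, which obtains an error $O(\hbar)$ for mixed states, we obtain no rate of convergence.

Several ingredients are borrowed. Averaging over boxes is the block approximation of \cite{CDPS17}. Coupling leftover mass by a product measure, and the role of a strict lower bound in taking square roots, both appear in \cite{CFK13}. The use of the Harriman-Lieb orbitals \cite{Ha81, Li83} to represent an excess density, needed only for (ii), comes from \cite{CFK18}. Our contribution is to combine these so that the smoothing and its estimates disappear.

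For (iii) we truncate the cost, as in \cite{DP15, BCD18, FR25}, and conclude with the usual first-order argument \cite{GM96}. The truncation is normally justified by a rearrangement argument on the support of an optimal plan. We replace this by integrating the dual constraint against the marginals.

Section 2 fixes the notation. Section 3 treats the optimal map (Theorem \ref{T:map}). Section 4, which does not depend on the results of Section 3, proves the semiclassical limit for two electrons (Theorem \ref{T:limit}). Section 5 extends it to $N$ electrons (Theorem \ref{T:N}).

\section{The Hohenberg-Kohn functional}

Let $\cala$ be the set of $N$-electron wave functions, that is, of all $\Psi\in H^1((\R^3\times\Z_2)^N;\C)$ which have $L^2$ norm one and are antisymmetric in the space-spin variables $(x_i,s_i)$. The position density and the single-particle density of $\Psi$ are
$$
  \rho_N^\Psi=\sum_{s_1,\dots,s_N}|\Psi|^2,\qquad
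  \rho^\Psi(x_1)=N\int\rho_N^\Psi(x_1,\dots,x_N)\,dx_2\cdots dx_N .
$$
The admissible densities \cite{Li83} form the set
$$
  \calR=\Big\{\rho\ge0 \;\Big|\; \sqrt\rho\in H^1(\R^3),\ \int\rho=N\Big\}.
$$
For $\rho\in\calR$ we put $\mu=\rho/N$, and we use the same letter for a measure and its Lebesgue density. The Hohenberg-Kohn functional, in the form due to Levy and Lieb \cite{Le79, Li83} and with unit electron mass, is
$$
  F_{HK}[\rho]=\inf_{\Psi\in\cala,\ \rho^\Psi=\rho}
  \Big\{\frac{\hbar^2}{2}\|\nabla\Psi\|_{L^2}^2+V_{ee}[\Psi]\Big\},
  \qquad V_{ee}[\Psi]=\int_{\R^{3N}}\sum_{i<j}\frac{\rho_N^\Psi}{|x_i-x_j|}.
$$
Since each fixed $\Psi\in\cala$ has finite kinetic energy,
\begin{equation}\label{reduction}
  \lim_{\hbar\to0}F_{HK}[\rho]=\inf\big\{V_{ee}[\Psi]\;\big|\;\Psi\in\cala,\ \rho^\Psi=\rho\big\}.
\end{equation}
Thus the size of the kinetic energy of a trial state will never matter.

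\section{Optimal transportation with repulsive cost}

For probability measures $\mu,\nu$ on $\R^d$, let $\Gamma(\mu,\nu)$ be the set of probability measures on $\R^d\times\R^d$ with marginals $\mu$ and $\nu$, called plans. We consider
$$
  C[\gamma]=\int c\,d\gamma,\qquad c(x,y)=h(x-y)=l(|x-y|),
$$
under the following assumption, which restates (A1)--(A4) of \cite{CFK13}:
\begin{enumerate}
\item[(A)] $l:(0,\infty)\to[0,\infty)$ is $C^1$, strictly convex and strictly decreasing, and $l(0)=\lim_{s\to0}l(s)=+\infty$.
\end{enumerate}
A function is {\it $c$-concave} if it is an infimum of functions $c(\cdot,y)+\lambda$ and is not identically $-\infty$. The generalized Legendre transform of $h$ is
$$
  h^*(p)=l^*(-|p|),\qquad\mbox{where } l^*(t)=\sup_{s>0}\{st-l(s)\}.
$$

\begin{theorem}\label{T:map}
Assume (A), and let $\mu,\nu$ be absolutely continuous. Then $C$ has exactly one minimizer in $\Gamma(\mu,\nu)$. It has finite cost and equals $(id,T)_\#\mu$ for a $\mu$-a.e.\ unique map $T$. Moreover $T=id-\nabla h^*(\nabla\psi)$ for a bounded, Lipschitz, $c$-concave function $\psi$.
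\end{theorem}

We use Kantorovich duality for bounded Lipschitz costs \cite[Theorem 5.10(iii)]{Vi09}. It states that for such a cost $\tilde c$ there are a plan $\gamma_*\in\Gamma(\mu,\nu)$ and bounded Lipschitz functions $\psi,\phi$ with
\begin{equation}\label{dual}
  \psi(x)=\inf_y\{\tilde c(x,y)-\phi(y)\},\qquad
  \int\psi\,d\mu+\int\phi\,d\nu=\int\tilde c\,d\gamma_* .
\end{equation}

\begin{proof}
By absolute continuity there is $r>0$ such that all balls of radius $r$ have mass at most $1/4$ under both $\mu$ and $\nu$. Fix $M>4l(r)$. The cost $\tilde c=\min\{c,M\}$ is bounded, and it is Lipschitz by (A). Take $\gamma_*,\psi,\phi$ as in \eqref{dual}.

\medskip\noindent
{\bf Step 1. A bound on the potentials.}
Integrate $\psi(x)+\phi(y')\le\tilde c(x,y')$ against $d\nu(y')$, integrate $\psi(x')+\phi(y)\le\tilde c(x',y)$ against $d\mu(x')$, and add. Since $\int\psi\,d\mu+\int\phi\,d\nu\ge0$, we obtain for all $x,y$
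$$
  \psi(x)+\phi(y)\le\int\tilde c(x,y')\,d\nu(y')+\int\tilde c(x',y)\,d\mu(x')
  \le 2\Big(l(r)+\frac M4\Big)=M-\eta,
$$
where $\eta=M/2-2l(r)>0$. Hence
\begin{equation}\label{gap}
  \tilde c(x,y)-\psi(x)-\phi(y)\ge\eta\qquad\mbox{whenever }\tilde c(x,y)\ne c(x,y).
\end{equation}

\noindent
{\bf Step 2. Removing the truncation.}
By \eqref{gap}, the points $y$ with $\tilde c(x,y)\neq c(x,y)$ do not affect the infimum in \eqref{dual}. So $\psi(x)=\inf_y\{c(x,y)-\phi(y)\}$, and $\psi$ is $c$-concave. By \eqref{dual}, the nonnegative function $\tilde c-\psi-\phi$ vanishes $\gamma_*$-a.e., so \eqref{gap} also gives $\tilde c=c$ $\gamma_*$-a.e. Therefore $C[\gamma_*]=\int\psi\,d\mu+\int\phi\,d\nu<\infty$, and for every $\gamma\in\Gamma(\mu,\nu)$
$$
  C[\gamma]-C[\gamma_*]=\int\big(c(x,y)-\psi(x)-\phi(y)\big)\,d\gamma\ge0 .
$$
Thus $\gamma_*$ is a minimizer, and every minimizer is concentrated on the set $\Sigma=\{c=\psi+\phi\}$.

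\medskip\noindent
{\bf Step 3. The map.}
By Rademacher's theorem $\psi$ is differentiable at $\mu$-a.e.\ $x$. For such an $x$, let $(x,y)\in\Sigma$. Then $z=x-y\ne0$, and $c(\cdot,y)-\psi$ is minimal at $x$, so
$$
  p:=\nabla\psi(x)=l'(|z|)\,z/|z| .
$$
By (A), $l'$ is a homeomorphism of $(0,\infty)$ onto an open interval of negative numbers. On this interval the Legendre transform $l^*$ is $C^1$ and its derivative is the inverse of $l'$. Since $-|p|=l'(|z|)$ and $p/|p|=-z/|z|$, we find
$$
  \nabla h^*(p)=-(l^*)'(-|p|)\,p/|p|=z .
$$
Hence $y=T(x):=x-\nabla h^*(\nabla\psi(x))$. The map $T$ is Borel on the Borel set where this formula makes sense, and we put $T(x)=x$ elsewhere. Every minimizer is concentrated on the graph of $T$, and therefore equals $(id,T)_\#\mu$. Finally, a plan determines a map inducing it $\mu$-a.e.
\end{proof}

For the Coulomb cost one has $h^*(p)=-2\sqrt{|p|}$, and so $T=id+\nabla\psi/|\nabla\psi|^{3/2}$.

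\section{The semiclassical limit for two electrons}

In this section $N=2$, $d=3$ and $c(x,y)=1/|x-y|$. With $\mu=\rho/2$, the optimal transport functional is
$$
  E_{OT}[\rho]=\inf_{\gamma\in\Gamma(\mu,\mu)}C[\gamma].
$$

\begin{theorem}\label{T:limit}
If $N=2$ and $\rho\in\calR$, then $F_{HK}[\rho]\to E_{OT}[\rho]$ as $\hbar\to0$.
\end{theorem}

By Theorem \ref{T:map}, the limit can also be written as $\int|x-T(x)|^{-1}d\mu(x)$.

\subsection{Approximating a plan from below}

\begin{lemma}\label{L:below}
Let $\gamma\in\Gamma(\mu,\mu)$ be symmetric with $C[\gamma]<\infty$, and let $\eps>0$. There is a symmetric function $0\le k\in C_c^\infty(\R^6)$ such that, with $a(x)=\int k(x,y)\,d\mu(y)$,
\begin{equation}\label{three}
  a<1\mbox{ on }\R^3,\qquad \int a\,d\mu>1-\eps,\qquad
  C[k\,\mu\otimes\mu]\le(1+\eps)\,C[\gamma].
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1. Averaging over boxes.}
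Take a grid of open cubes of diameter $\delta$ in $\R^3$. Their union $U$ has $\mu(U)=1$. Call a box $B=Q\times Q'$ {\it good} if both cubes have positive $\mu$-measure and ${\rm dist}(Q,Q')\ge2\delta/\eps$. On a good box $|x-y|$ varies by at most $2\delta$, so
\begin{equation}\label{osc}
  \sup_B c\le(1+\eps)\inf_B c .
\end{equation}
Up to a $\gamma$-null set, the good boxes cover $\{|x-y|\ge2\delta+2\delta/\eps\}$. The diagonal is $\gamma$-null because $C[\gamma]<\infty$. We may therefore fix $\delta$ so small that the good boxes have total $\gamma$-mass greater than $1-\eps$. Define the symmetric function
$$
  k_0=\frac{\gamma(Q\times Q')}{\mu(Q)\,\mu(Q')}\ \mbox{ on each good box }Q\times Q',
  \qquad k_0=0\ \mbox{ elsewhere.}
$$
The measure $k_0\,\mu\otimes\mu$ gives each good box the same mass as $\gamma$ does. Hence its total mass exceeds $1-\eps$, and by \eqref{osc} its cost is at most $(1+\eps)C[\gamma]$. If $x$ lies in a cube $Q$ with $\mu(Q)>0$, then
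$$
  \int k_0(x,y)\,d\mu(y)\le\sum_{Q'}\frac{\gamma(Q\times Q')}{\mu(Q)}=1 .
$$
For all other $x$ this integral is zero.

\medskip\noindent
{\bf Step 2. Cutting off.}
Take $\chi\in C_c^\infty(U)$ with $0\le\chi<1$, and put
$$
  k(x,y)=\chi(x)\,\chi(y)\,k_0(x,y).
$$
Since $k_0$ is locally constant on $U\times U$, we have $k\in C_c^\infty(\R^6)$. Also $a\le\chi<1$ and $k\le k_0$, which gives the first and third conditions in \eqref{three}. Along a sequence of such $\chi$ tending to $1$ pointwise on $U$, the integral $\int a\,d\mu$ tends to the mass of $k_0\,\mu\otimes\mu$ by dominated convergence. So the second condition holds for a suitable $\chi$.
\end{proof}

\subsection{Restoring the marginals and passing to the limit}

\begin{proof}[Proof of Theorem \ref{T:limit}]
If $\rho^\Psi=\rho$, then $\rho_2^\Psi\in\Gamma(\mu,\mu)$, so $V_{ee}[\Psi]\ge E_{OT}[\rho]$. In view of \eqref{reduction}, it remains to match any plan $\gamma\in\Gamma(\mu,\mu)$ of finite cost by a wave function of almost the same cost. Symmetrizing $\gamma$ changes neither its marginals nor its cost, so we may take $k$ and $a$ from Lemma \ref{L:below}. Put
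$$
  w=1-a,\qquad m=\int w\,d\mu\in(0,\eps),\qquad
  K(x,y)=k(x,y)+\frac{w(x)\,w(y)}{m},
$$
and let $\xi(s,t)=-\xi(t,s)$ be the normalized spin singlet. Our trial state is
$$
  \Psi(x,s,y,t)=\sqrt{K(x,y)}\,\sqrt{\mu(x)}\,\sqrt{\mu(y)}\;\xi(s,t).
$$

\noindent
{\bf Step 1. $\Psi$ is admissible.}
The function $K$ is symmetric, so $\Psi$ is antisymmetric. We have $\int K(x,y)\,d\mu(y)=a(x)+w(x)=1$, so $\Psi$ is normalized and $\rho^\Psi=\rho$. Since $a\in C_c^\infty(\R^3)$ and $a<1$, the function $w$ is bounded, Lipschitz and bounded away from zero. The same is then true of $K$ and of $\sqrt K$. As $\sqrt\mu\in H^1$, it follows that $\Psi\in H^1$.

\medskip\noindent
{\bf Step 2. The added mass has small cost.}
Hardy's inequality states that $\int|u(y)|^2|x-y|^{-2}dy\le4\|\nabla u\|_{L^2}^2$ for $u\in H^1(\R^3)$ and $x\in\R^3$. Together with Cauchy-Schwarz and $w^2\le w$, it gives
$$
  \int\frac{w(y)}{|x-y|}\,d\mu(y)
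  \le\Big(\int w^2\,d\mu\Big)^{1/2}\Big(\int\frac{\mu(y)}{|x-y|^2}\,dy\Big)^{1/2}
  \le2\sqrt\eps\,\|\nabla\sqrt\mu\|_{L^2}.
$$
Integrating against the probability measure $w\mu/m$ yields
\begin{equation}\label{rest}
  \frac1m\,C[w\mu\otimes w\mu]\le2\sqrt\eps\,\|\nabla\sqrt\mu\|_{L^2}.
\end{equation}

\noindent
{\bf Step 3. Conclusion.}
By \eqref{reduction}, \eqref{three} and \eqref{rest},
$$
  \lim_{\hbar\to0}F_{HK}[\rho]\le V_{ee}[\Psi]=C[K\mu\otimes\mu]
  \le(1+\eps)\,C[\gamma]+2\sqrt\eps\,\|\nabla\sqrt\mu\|_{L^2}.
$$
Let $\eps\to0$ and take the infimum over $\gamma$.
\end{proof}

\section{Any number of electrons}

Now let $N\ge2$ and $\mu=\rho/N$. Put $C_N[\gamma]=\int\sum_{i<j}|x_i-x_j|^{-1}d\gamma$, and let $V^{SCE}[\rho]$ be the infimum of $C_N$ over probability measures on $\R^{3N}$ whose $N$ marginals all equal $\mu$. For $N=2$ this is $E_{OT}[\rho]$. The following is Theorem A of \cite{CFK18}.

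\begin{theorem}\label{T:N}
If $N\ge2$ and $\rho\in\calR$, then $F_{HK}[\rho]\to V^{SCE}[\rho]$ as $\hbar\to0$.
\end{theorem}

The singlet is no longer available, so we antisymmetrize the two summands of $K$ separately. The trial state will have all spins up, and so the proof also covers spinless fermions.

\begin{proof}
The lower bound holds as before. Let $\gamma$ be a symmetric plan of finite cost and let $\eps>0$.

\medskip\noindent
{\bf Step 1. The main part.}
We follow the proof of Lemma \ref{L:below}. A box $B=Q_1\times\dots\times Q_N$ is good if its cubes have positive $\mu$-measure and mutual distances at least $2\delta/\eps$. Then \eqref{osc} holds for each term $|x_i-x_j|^{-1}$, and for small $\delta$ the good boxes again have $\gamma$-mass greater than $1-\eps$.

Enumerate the cubes of the grid. The cubes of a good box $B$ are distinct, so exactly one permutation puts them in increasing order. Call its sign ${\rm sgn}(B)$. Define
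$$
  g(x_1,\dots,x_N)={\rm sgn}(B)\,\Big(\frac{\gamma(B)}{\mu^{\otimes N}(B)}\Big)^{1/2}\,\prod_{j=1}^N\chi(x_j)
  \quad\mbox{on each good box }B,
$$
and $g=0$ elsewhere. Then $g\in C_c^\infty(\R^{3N})$ is real and antisymmetric. Put $a(x_1)=\int g^2\,d\mu(x_2)\cdots d\mu(x_N)$. Summing over boxes as in the lemma gives, for a suitable $\chi$,
$$
  a\le\chi^2<1,\qquad\int a\,d\mu>1-\eps,\qquad
  C_N[g^2\mu^{\otimes N}]\le(1+\eps)\,C_N[\gamma].
$$

\noindent
{\bf Step 2. The remainder.}
Let $w=1-a$ and $m=\int w\,d\mu$ as before. The probability density $\sigma=w\mu/m$ satisfies $\sqrt\sigma\in H^1$, because $\sqrt w$ is bounded and Lipschitz. Let $\theta(x)=\sigma(\{y\,|\,y^1\le x^1\})$ be the distribution function of the first coordinate. The density of that coordinate is bounded by $\|\nabla\sigma\|_{L^1}\le2\|\nabla\sqrt\sigma\|_{L^2}$. Hence $\theta$ is Lipschitz, and it pushes $\sigma$ forward to Lebesgue measure on $[0,1]$. Put
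$$
  D(t)=Z\prod_{i<j}\sin\big(\pi(t_j-t_i)\big),\qquad
  S=D\big(\theta(x_1),\dots,\theta(x_N)\big)\prod_{j=1}^N\sqrt{\sigma(x_j)},
$$
where $Z=Z(N)>0$ is chosen so that $\int_{[0,1]^N}D^2=1$. This is a real form of the Harriman-Lieb determinant.

The function $S$ is real and antisymmetric, lies in $H^1(\R^{3N})$, and satisfies $S^2\le Z^2\sigma^{\otimes N}$. The function $D^2$ has period one in each variable and is invariant under a common shift of all variables. So its marginals on $[0,1]$ are constant, and therefore the marginals of $S^2$ equal $\sigma$.

\medskip\noindent
{\bf Step 3. Conclusion.}
Let $\Psi$ have all spins up and the antisymmetric spatial part
$$
  g\,\prod_{j=1}^N\sqrt{\mu(x_j)}\;+\;{\rm i}\,\sqrt m\,S\ \in H^1(\R^{3N};\C).
$$
The first term is real and the second is imaginary, so $\rho_N^\Psi=g^2\mu^{\otimes N}+mS^2$. This has marginals $a\mu+w\mu=\mu$, whence $\Psi\in\cala$ and $\rho^\Psi=\rho$. Applying \eqref{rest} to each of the $\binom N2$ pairs gives
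$$
  V_{ee}[\Psi]\le(1+\eps)\,C_N[\gamma]+Z^2N(N-1)\sqrt\eps\,\|\nabla\sqrt\mu\|_{L^2}.
$$
Use \eqref{reduction}, let $\eps\to0$, and take the infimum over $\gamma$.
\end{proof}

\begin{thebibliography}{CDPS17}

\bibitem[BCD18]{BCD18} G. Buttazzo, T. Champion, L. De Pascale. Continuity and estimates for multimarginal optimal transportation problems with singular costs. {\it Appl. Math. Optim.} 78 (2018). arXiv:1608.08780.

\bibitem[BD17]{BD17} U. Bindini, L. De Pascale. Optimal transport with Coulomb cost and the semiclassical limit of density functional theory. {\it J. \'Ec. polytech. Math.} 4 (2017). arXiv:1702.04957.

\bibitem[BDG12]{BDG12} G. Buttazzo, L. De Pascale, P. Gori-Giorgi. Optimal-transport formulation of electronic density-functional theory. {\it Phys. Rev. A} 85 (2012), 062502.

\bibitem[CDPS17]{CDPS17} G. Carlier, V. Duval, G. Peyr\'e, B. Schmitzer. Convergence of entropic schemes for optimal transport and gradient flows. {\it SIAM J. Math. Anal.} 49 (2017). arXiv:1512.02783.

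\bibitem[CFK13]{CFK13} C. Cotar, G. Friesecke, C. Kl\"uppelberg. Density functional theory and optimal transportation with Coulomb cost. {\it Comm. Pure Appl. Math.} 66 (2013), 548--599. Theorem numbers refer to arXiv:1104.0603.

\bibitem[CFK18]{CFK18} C. Cotar, G. Friesecke, C. Kl\"uppelberg. Smoothing of transport plans with fixed marginals and rigorous semiclassical limit of the Hohenberg-Kohn functional. {\it Arch. Ration. Mech. Anal.} 228 (2018). arXiv:1706.05676.

\bibitem[DP15]{DP15} L. De Pascale. Optimal transport with Coulomb cost. Approximation and duality. {\it ESAIM Math. Model. Numer. Anal.} 49 (2015), 1643--1657.

\bibitem[FR25]{FR25} G. Friesecke, T. Ried. Partial regularity of optimal transport with Coulomb cost. arXiv:2508.01756.

\bibitem[GM96]{GM96} W. Gangbo, R. J. McCann. The geometry of optimal transportation. {\it Acta Math.} 177 (1996), 113--161.

\bibitem[Ha81]{Ha81} J. E. Harriman. Orthonormal orbitals for the representation of an arbitrary density. {\it Phys. Rev. A} 24 (1981), 680--682.

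\bibitem[Le79]{Le79} M. Levy. Universal variational functionals of electron densities, first-order density matrices, and natural spin-orbitals and solution of the $v$-representability problem. {\it Proc. Natl. Acad. Sci. USA} 76 (1979), 6062--6065.

\bibitem[Li83]{Li83} E. H. Lieb. Density functionals for Coulomb systems. {\it Int. J. Quantum Chem.} 24 (1983), 243--277.

\bibitem[Lw18]{Lw18} M. Lewin. Semi-classical limit of the Levy-Lieb functional in Density Functional Theory. {\it C. R. Math. Acad. Sci. Paris} 356 (2018). arXiv:1706.02199.

\bibitem[Se99]{Se99} M. Seidl. Strong-interaction limit of density-functional theory. {\it Phys. Rev. A} 60 (1999), 4387.

\bibitem[SGS07]{SGS07} M. Seidl, P. Gori-Giorgi, A. Savin. Strictly correlated electrons in density-functional theory: A general formulation with applications to spherical densities. {\it Phys. Rev. A} 75 (2007), 042511.

\bibitem[Vi09]{Vi09} C. Villani. {\it Optimal Transport: Old and New}. Springer, 2009.

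\end{thebibliography}

\end{document}
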